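\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ep}{\mathrel{\underline{\leftrightarrow}_{\mathit{ep}}}}
\newcommand{\en}{\mathit{en}}
\newcommand{\source}{\mathit{source}}
\newcommand{\target}{\mathit{target}}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\call}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\goto}[1]{\xrightarrow{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dd}{\mathfrak{d}}
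\newcommand{\rr}{\mathfrak{r}}
\newcommand{\below}{{\upharpoonright}}

\title{Full Congruence for Enabling Preserving Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enabling preserving bisimilarity respects liveness properties under justness. It is known to be a congruence for the standard operators and a lean congruence for recursion, but these results do not allow rewriting the body of a recursive definition. We prove that it is a full congruence, for arbitrary recursion, in every countably branching language within a rule format that extends the De Simone format with successors. In the absence of lookahead, guarded equations have unique solutions, whatever the branching. Unrestricted full congruence is false: we give a De Simone counterexample, and show that for $\aleph_1$-branching languages the question is independent of ZFC.
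\end{abstract}

\section{Introduction}

A liveness property of a concurrent system usually holds only under some assumption on how its components are scheduled. \emph{Justness} \cite{GH19} is a weak assumption of this kind, and strong bisimilarity does not respect it. Van Glabbeek, H\"ofner and Wang \cite{GHW21} therefore introduced \emph{enabling preserving bisimilarity}, or \emph{ep-bisimilarity}. They showed that it preserves justness and is a congruence for the operators of ABCdE, a process algebra that adds broadcasts and signals to CCS. In \cite{GHW23} they extended the congruence theorem to all languages in a De Simone format with successor rules. They also showed that ep-bisimilarity is a \emph{lean} congruence for recursion, so that a closed subexpression of a process may be replaced by an equivalent one.

Systems that run forever are specified by recursion, and the expressions one wants to simplify in such a specification are rarely closed.

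\begin{example}
A server that starts a new thread for each request can be specified by either of the equations
\[ X=\mathit{req}.(X\,|\,\mathit{ack}.\mathbf 0) \qquad\text{and}\qquad X=\mathit{req}.(\mathit{ack}.\mathbf 0\,|\,X). \]
The right-hand sides are ep-bisimilar for every value of $X$ \cite[Theorems 21 and 22]{GHW21}. Yet neither congruence theorem implies that the two servers are ep-bisimilar, because the rewritten subexpression contains $X$. The same applies to the unguarded equations $X=X\,|\,\mathit{req}.\mathbf 0$ and $X=\mathit{req}.\mathbf 0\,|\,X$, which describe an unbounded pool of threads. \hfill$\lrcorner$
\end{example}

The missing property is called \emph{full congruence} \cite{vG17}. For strong bisimilarity it is proved by matching the transitions of one process, by induction on their derivations, and then appealing to symmetry \cite{Mi89,vG17}. This does not suffice here. An ep-bisimulation must commit to a single relation between the enabled transitions of two states. That relation has to cover both sides and respect the concurrency between any two of its pairs, and two matchings that were built separately need not fit together.

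We show when this obstacle can be overcome. We work in a rule format that contains ABCdE and the format of \cite{GHW23}, and that also allows copying of arguments, lookahead and infinitary operators. For languages in this format we obtain the following.
\begin{itemize}
\item Ep-bisimilarity is always a lean congruence (Theorem~\ref{thm:lean}).
\item It is a full congruence if the language is countably branching, even for unguarded and infinite recursive specifications (Theorem~\ref{thm:full}). This covers CCS, and ABCdE with countably many broadcast names.
\item In a lookahead-free language, guarded specifications have unique solutions (Theorem~\ref{thm:rsp}). This gives full congruence for ABCdE as defined in \cite{GHW21}, where recursion is guarded, with no further hypothesis.
\item A bound on branching is needed in general. Full congruence fails for a language in the format of \cite{GHW23} whose processes enable at most $2^{\aleph_0}$ transitions (Theorem~\ref{thm:counter}). Whether `countable' can be relaxed to `at most $\aleph_1$' is independent of ZFC (Corollary~\ref{cor:independent}).
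\end{itemize}

\section{Ep-Bisimilarity and Coverings}

We first recall the setting of \cite{GHW21}. A \emph{labelled transition system with successors} (LTSS) has a set of states and a set of transitions, which we jointly call its \emph{elements}. Each transition $t$ has a label $\ell(t)$ and leads from a state $\source(t)$ to a state $\target(t)$. We write $\en(p)$ for the set of transitions with source $p$. In addition there is a ternary relation $t\leadsto_v t'$ on transitions, read as `$t'$ is a successor of $t$ after $v$'. It may hold only if $\source(t)=\source(v)$ and $\source(t')=\target(v)$.

\begin{definition}[Ep-bisimilarity \cite{GHW21}]\label{df:ep}
An \emph{ep-bisimulation} is a set $\R$ of triples $(p,q,R)$, with $p,q$ states and $R\subseteq\en(p)\times\en(q)$, each of which satisfies the following.
\begin{enumerate}
\item $R$ has domain $\en(p)$ and range $\en(q)$, and relates only transitions with equal labels.
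\item If $v\mathrel Rw$, there is a triple $(\target(v),\target(w),R')\in\R$ such that whenever $t\mathrel Ru$,
\begin{enumerate}
\item each $t'$ with $t\leadsto_vt'$ satisfies $t'\mathrel{R'}u'$ for some $u'$ with $u\leadsto_wu'$, and
\item each $u'$ with $u\leadsto_wu'$ satisfies $t'\mathrel{R'}u'$ for some $t'$ with $t\leadsto_vt'$.
\end{enumerate}
\end{enumerate}
We write $p\ep q$ if some ep-bisimulation contains a triple $(p,q,R)$.
\end{definition}

The relation $\ep$ is an equivalence, and there is a largest ep-bisimulation \cite{GHW21}. It is convenient to view an ep-bisimulation as an LTSS in its own right.

\begin{definition}[Covering]
A \emph{morphism} $h:A\to A'$ of LTSSs maps states to states and transitions to transitions, and preserves sources, targets, labels and $\leadsto$. A \emph{lifting problem} for $h$, \emph{located} at a state $p$ of $A$, is one of the following.
\begin{itemize}
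\item A pair $(p,u)$ with $u\in\en(h(p))$. A \emph{lift} for it is a $t\in\en(p)$ with $h(t)=u$.
\item A triple $(t,v,u)$ with $t,v\in\en(p)$ and $h(t)\leadsto_{h(v)}u$. A \emph{lift} for it is a $t'$ with $t\leadsto_vt'$ and $h(t')=u$.
\end{itemize}
The morphism is a \emph{covering} if each of its lifting problems has a lift.
\end{definition}

Let $\sigma:A\to A$ be a morphism with $h\sigma=h$. It turns a lifting problem $\varphi$ for $h$ into a lifting problem $\sigma\varphi$, namely $(\sigma p,u)$ or $(\sigma t,\sigma v,u)$. If $\varphi$ has a lift, then so has $\sigma\varphi$.

\begin{proposition}\label{pr:span}
States $p,q$ of an LTSS $A$ are ep-bisimilar iff there are an LTSS $B$, coverings $\lambda,\rho:B\to A$ and a state $b$ of $B$ with $\lambda(b)=p$ and $\rho(b)=q$. A single choice of $B,\lambda,\rho$ serves for all ep-bisimilar pairs.
\end{proposition}
\begin{proof}
\emph{If}: Put $R_b:=\{(\lambda t,\rho t)\mid t\in\en(b)\}$ for each state $b$ of $B$. We check that the triples $(\lambda b,\rho b,R_b)$ form an ep-bisimulation. Item 1 follows by lifting pairs. For Item 2, given $v\in\en(b)$, take $R':=R_{\target(v)}$. If $t\in\en(b)$ and $\lambda t\leadsto_{\lambda v}u$, a lift $t'$ of $(t,v,u)$ satisfies $\rho t\leadsto_{\rho v}\rho t'$ and $u\mathrel{R'}\rho t'$. Item 2(b) is symmetric.

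\emph{Only if}: The states of $B$ are the triples $b=(p,q,R)$ of the largest ep-bisimulation. For each $(v,w)\in R$ there is a transition $(b,v,w)$ with source $b$ and label $\ell(v)$, whose target is a triple chosen according to Item 2. Let $(b,t,u)\leadsto_{(b,v,w)}(b',t',u')$ iff $b'=\target(b,v,w)$, $t\leadsto_vt'$ and $u\leadsto_wu'$. The left and right projections are coverings by Items 1 and 2.
\end{proof}

\begin{observation}\label{obs:cover}
If $h:A\to A'$ is a covering, then $p\ep h(p)$ in the disjoint union of $A$ and $A'$. Hence $p\ep q$ iff $h(p)\ep h(q)$.
\end{observation}

\section{Interpreting Process Algebras as LTSSs}

\subsection{A Rule Format with Successors}

Fix a set of operators $f$, each with a set of argument positions, which may be infinite. A \emph{tree over} a set $V$ is a term built from these operators and variables from $V$, in which we allow infinite branches. Our transition rules are the pure tyft rules of \cite{GV92} with finitely many premises.

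\begin{definition}[Transition Rule, Derivation]
A \emph{transition rule} $r$ for $f$ is a named expression
\[ \frac{E_1\goto{a_1}y_1\quad\cdots\quad E_k\goto{a_k}y_k}{f(\vec x)\goto aE}\qquad(k\in\N). \]
Here the variables $x_i$ and $y_j$ are all distinct, $E_j$ is a tree over $\vec x,y_1,\dots,y_{j-1}$, and $E$ is a tree over $\vec x,y_1,\dots,y_k$.

Let $H$ be a set of \emph{hypotheses}, each with a label and with trees as its source and target. \emph{Derivations} from $H$ are defined inductively. Each hypothesis is a derivation. Given trees $\vec p$ and derivations $t_1,\dots,t_k$, let $\varsigma$ substitute $p_i$ for $x_i$ and $\target(t_j)$ for $y_j$. If each $t_j$ has source $E_j[\varsigma]$ and label $a_j$, then $r(\vec p;t_1,\dots,t_k)$ is a derivation with source $f(\vec p)$, label $a$ and target $E[\varsigma]$.
\end{definition}

In particular, a rule is itself a derivation from its premises.

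\begin{definition}[Successor Rule]
A \emph{successor rule} for $f$ consists of the following.
\begin{enumerate}
\item Two transition rules $r,s$ for $f$, possibly the same, written with the same $\vec x$ and otherwise disjoint variables. Their premises are the \emph{basic premises}.
\item A finite list of \emph{further premises} $z=(E\goto ay)$, where $y$ is a new variable and $E$ is a tree over the variables introduced before. A further premise may carry a \emph{condition} $e\leadsto_{e'}z$. Here $e,e'$ are derivations from the earlier premises, over the earlier variables, with $\source(e)=\source(e')$ and $\target(e')=E$.
\item A \emph{conclusion} $r\leadsto_se^*$, where $e^*$ is a derivation from the premises, over the variables of the rule, with $\source(e^*)=\target(s)$.
\end{enumerate}
A \emph{language} is a set of operators, including a unary operator $\rec$, with a set of transition rules and a set of successor rules.
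\end{definition}

An \emph{instance} of a rule assigns trees to its variables and transitions to its premises, with matching sources, labels and targets. Each derivation from the premises then evaluates to a transition, by substitution.

\begin{definition}[The LTSS of a Language]
Let $A$ be an LTSS. The states of the LTSS $T(A)$ are the trees over the states of $A$, and its transitions are the derivations from the transitions of $A$. Its successor relation is the least one that contains that of $A$, and contains the conclusion of each instance of a successor rule whose conditions it contains. We regard a set $V$ as an LTSS without transitions, and put $L:=T(\emptyset)$.
\end{definition}

\begin{observation}[Substitution]
A morphism $h:A\to T(A')$ extends to a morphism $[h]:T(A)\to T(A')$, written $e\mapsto e[h]$, which replaces the elements of $A$ in a tree or derivation by their images. It preserves $\leadsto$ because it maps instances of rules to instances of rules. We have $e[h][g]=e[h[g]]$, where $h[g]$ is the morphism $a\mapsto h(a)[g]$.
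\end{observation}

\subsection{Recursion and Guards}

\emph{Terms} are built inductively from variables, operators and recursive calls $\call XS$. Here $S$ is a \emph{recursive specification} $\{Y=S_Y\mid Y\in V\}$, of any size, which binds the variables in $V$, and $X\in V$. As usual, $\call{S_X}S$ is $S_X$ with $\call YS$ substituted for each $Y\in V$. Replacing calls $\call XS$ by $\rec(\call{S_X}S)$ indefinitely \emph{unfolds} a term into a tree. Unfolding commutes with substitution. We identify terms with their unfoldings, so closed terms are states of $L$.

In \cite{GHW21,GHW23} transitions are derived between the closed terms themselves. The rules given there treat a call, or an agent identifier, as a unary operator applied to its body, and we take them as the rules for $\rec$. Derivations of transitions and of successor statements can then be copied, rule by rule, between a term and its unfolding. So unfolding is a covering, and by Observation~\ref{obs:cover} both readings yield the same ep-bisimilarity. For CCS the rules are
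\begin{equation}\label{eq:rec}
\frac{x\goto ay}{\rec(x)\goto ay}\qquad\qquad\frac{t\leadsto_vt'}{\rec(t)\leadsto_{\rec(v)}t'}\,.
\end{equation}
Our congruence theorems hold for any choice of rules for $\rec$.

\begin{definition}[Lookahead, Guards]
A language is \emph{lookahead-free} if
\begin{itemize}
\item each premise of a transition rule has some $x_i$ as its source,
\item each further premise has as its source some $x_i$ or the target of a basic premise, and
\item in each condition $e\leadsto_{e'}z$, both $e$ and $e'$ are basic premises.
\end{itemize}
In such a language, position $i$ of $f$ is a \emph{guard} if no transition rule for $f$ has a premise with source $x_i$. A tree is \emph{$n$-guarded} if each path from its root to a variable passes through at least $n$ guards. A family $S=(S_Y)_{Y\in V}$ of trees over $V$ is \emph{guarded} if each $S_Y$ is $1$-guarded.
\end{definition}

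A state is \emph{$\kappa$-branching} if it, and each state reachable from it, enables at most $\kappa$ transitions. A language is $\kappa$-branching if all its closed terms are.

\subsection{De Simone Languages and ABCdE}\label{sec:instances}

The languages in the De Simone format with successors \cite{GHW23} are lookahead-free languages in our sense. Their transition rules have at most one premise per argument, with that argument as its source. The premises $t_i\leadsto_{u_i}t_i'$ of their successor rules are further premises with a condition. The fresh transition variables that their conclusions may contain start from an argument or from the target of a basic premise. They are further premises without a condition.

One can also check directly that ABCdE fits. Call the labels of discards and signal emissions \emph{passive}. Transitions with passive labels are loops, so in each rule with a passive conclusion we may replace the target by the source. Clause 1 of \cite[Definition 20]{GHW21} states that $\chi\leadsto_\zeta\chi$ for passive $\zeta$. It now becomes the family of successor rules $r\leadsto_sr$ with $s$ passive. Instances of the other clauses with passive $\zeta$ can be dropped, since by induction they only produce triples covered by Clause 1. The remaining instances, one for each choice of transition rules and labels, are successor rules as they stand. The freely chosen transitions in Clauses 2, 5 and 6 are further premises without a condition.

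Thus ABCdE is lookahead-free, and action prefixing is a guard. A transition of a given process is determined by a finite tree of rule schemes and the broadcast names in its discard axioms. So if there are countably many broadcast names, ABCdE is countably branching, even when unguarded recursion is admitted. CCS is the case without broadcast names and signals.

\section{Congruence Properties of Ep-Bisimilarity}

We extend $\ep$ componentwise to families of processes.

\begin{definition}[Lean and Full Congruence \cite{vG17}]
Ep-bisimilarity is a \emph{lean congruence} if $P\ep Q$ implies $E[P]\ep E[Q]$, for all terms $E$ and closed substitutions $P,Q$. It is a \emph{full congruence} if it is a congruence for all operators and moreover
\begin{equation}\label{eq:full}
S[P]\ep S'[P]\text{ for all closed substitutions }P\quad\Longrightarrow\quad\call XS\ep\call X{S'}
\end{equation}
for all recursive specifications $S,S'$ that bind the same set $V\ni X$ and have no other free variables.
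\end{definition}

The following lemma contains all we need to know about the rule format. It is proved by induction on derivations in Appendix~\ref{app}. Note that any family of trees indexed by a set $V$ is a morphism from $V$.

\begin{lemma}[Lifting]\label{lem:lift}\leavevmode
\begin{enumerate}
\item[(a)] If $h:B\to L$ is a covering, then so is $[h]:T(B)\to L$.
\item[(b)] Let $S:V\to T(V)$ and $P:V\to L$ satisfy $P=S[P]$, where no $S_Y$ is a variable. For each lifting problem $\varphi$ for $[P]$ there is a $k\in\N$ such that $[S]^k\varphi$ has a lift.
\item[(c)] Let the language be lookahead-free and $P:V\to L$. Each lifting problem for $[P]$ that is located at a $2$-guarded tree has a lift.
\end{enumerate}
\end{lemma}

For the rest of this section, fix coverings $\lambda,\rho:B\to L$ that witness all ep-bisimilar pairs of $L$, as in Proposition~\ref{pr:span}. By Part (a), $[\lambda],[\rho]:T(B)\to L$ are coverings.

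\begin{theorem}\label{thm:lean}
In every language, ep-bisimilarity is a congruence for all operators and a lean congruence for recursion.
\end{theorem}
\begin{proof}
Let $E$ be a tree over any set $V$, and let $P,Q:V\to L$ with $P\ep Q$. Choose $b:V\to B$ with $\lambda b=P$ and $\rho b=Q$. The coverings $[\lambda]$ and $[\rho]$ map the state $E[b]$ of $T(B)$ to $E[P]$ and $E[Q]$. Now apply Proposition~\ref{pr:span}.
\end{proof}

\subsection{Building a Bisimulation in the Limit}

For full congruence we shall construct two morphisms that need not be coverings, together with two operations, each of which repairs defects of one of them. The next lemma schedules these repairs.

It is stated in terms of two standard cardinals \cite{Bl10}. The \emph{dominating number} $\dd$ is the least size of a set of functions $\N\to\N$ such that every function $\N\to\N$ is bounded by one of them. Bounding everywhere and bounding from some point on give the same cardinal. A set $K\subseteq\N$ \emph{splits} $J\subseteq\N$ if both $J\cap K$ and $J\setminus K$ are infinite. The \emph{reaping number} $\rr$ is the least size of a family of infinite subsets of $\N$ that are not all split by a single set. Both cardinals lie between $\aleph_1$ and $2^{\aleph_0}$. In particular, the hypothesis $\kappa<\min(\dd,\rr)$ below always holds for $\kappa=\aleph_0$.

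\begin{lemma}[Limit]\label{lem:limit}
Let $z$ be a state of an LTSS $Z$. Let $\sigma_0,\sigma_1:Z\to Z$ and $\pi_0,\pi_1:Z\to L$ be morphisms with $\pi_i\sigma_j=\pi_i$ for all $i,j$. Suppose that for each $i$ and each lifting problem $\varphi$ for $\pi_i$, some $\sigma_i^k\varphi$ has a lift. Then $\pi_0(z)\ep\pi_1(z)$, provided that
\begin{enumerate}
\item[(i)] $\sigma_0=\sigma_1$, or
\item[(ii)] $\pi_0(z)$ and $\pi_1(z)$ are $\kappa$-branching for some $\kappa<\min(\dd,\rr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We look for a sequence $w\in\{0,1\}^\N$ and a set $Y\ni z$ of elements of $Z$, closed under $\source$, $\target$, $\sigma_0$ and $\sigma_1$, with the following property.
\begin{itemize}
\item[$(*)$] For each $n\in\N$ and each lifting problem $\varphi$ for the restriction of $\pi_0$ or $\pi_1$ to $Y$, there is an $m\geq n$ such that $\sigma_{w_{m-1}}\cdots\sigma_{w_n}\varphi$ has a lift in $Y$.
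\end{itemize}

\emph{Property $(*)$ suffices}: Form the direct limit of $Y\goto{\sigma_{w_0}}Y\goto{\sigma_{w_1}}\cdots$. Its elements are the pairs $(y,n)\in Y\times\N$, where $(y,n)$ is identified with $(\sigma_{w_n}y,n+1)$. Sources, targets and labels are inherited from $Y$. A successor statement holds if it holds in $Z$ for representatives with a common $n$. This is an LTSS, on which $\pi_0$ and $\pi_1$ induce morphisms to $L$. Any lifting problem for these is represented by a lifting problem in $Y$ at a sufficiently late stage $n$, so it has a lift by $(*)$. Hence both morphisms are coverings, and Proposition~\ref{pr:span} applies to the state $(z,0)$.

\emph{Case (i)}: Take $Y=Z$ and any $w$.

\emph{Case (ii)}: We may assume that $\kappa$ is infinite. Choose one lift for each lifting problem for $\pi_0$ or $\pi_1$ that has a lift. Let $Y$ be the closure of $\{z\}$ under $\source$, $\target$, $\sigma_0$, $\sigma_1$ and the chosen lifts. Each $\pi_i$ maps the states of $Y$ to states reachable from $\pi_i(z)$. So each state, and each pair of transitions, of $Y$ gives rise to at most $\kappa$ lifting problems. It follows that $Y$ has at most $\kappa$ elements and at most $\kappa$ lifting problems.

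Let $n\in\N$ and let $\varphi$ be a lifting problem for $\pi_i$ in $Y$. For $m\geq n$ there are only finitely many compositions $\sigma$ of $m-n$ maps from $\{\sigma_0,\sigma_1\}$. So there is an increasing function $f=f_{n,i,\varphi}$, with $f(m)>m$ for all $m$, such that $\sigma_i^{f(m)-m}\sigma\varphi$ has a lift in $Y$ for all $m\geq n$ and all these $\sigma$. To obtain $(*)$, it is enough that for each such $n,i,\varphi$ the sequence $w$ is constantly $i$ on some interval $[m,f(m))$ with $m\geq n$.

Since $\kappa<\dd$, there is a strictly increasing $g:\N\to\N$ that, for each of the functions $f$, satisfies $g(j)>f^j(j)$ for infinitely many $j$. Then each set
\[ J_f:=\{j\mid g(j+1)\geq f(g(j))\} \]
is infinite. Indeed, if $J_f$ had no element $\geq j_0$, then $g(j)\leq f^{j-j_0}(g(j_0))\leq f^j(j)$ for all large $j$. Since $\kappa<\rr$, some set $K$ splits all $J_f$. Let $w$ be $1$ on the intervals $[g(j),g(j+1))$ with $j\in K$, and $0$ elsewhere. Given $n,i,\varphi$, take $m=g(j)$ for a large $j\in J_f$, chosen inside $K$ if $i=1$ and outside $K$ if $i=0$.
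\end{proof}

\subsection{Unique Solutions and Full Congruence}

\begin{proposition}\label{pr:main}
Let $S^0,S^1:V\to T(V)$ and $P^0,P^1:V\to L$ satisfy $P^i\ep S^j[P^i]$ for all $i,j\in\{0,1\}$, and let $X\in V$. Then $P^0_X\ep P^1_X$ in each of the following cases.
\begin{enumerate}
\item[(i)] The language is lookahead-free, and $S^0=S^1$ is guarded.
\item[(ii)] For both $i$, we have $P^i=S^i[P^i]$, no $S^i_Y$ is a variable, and $P^i_X$ is $\kappa$-branching for some $\kappa<\min(\dd,\rr)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The idea is to match an element on the side of $P^0$ with one on the side of $P^1$ when chains of ep-bisimulations lead from them to $e[P^0]$ and $e[P^1]$, for a common element $e$ of $T(V)$.

\emph{Chains}: A \emph{chain} is a sequence $(p_0,m_1,p_1,\dots,m_n,p_n)$, with $n\geq0$, of elements $p_k$ of $L$ and $m_k$ of $T(B)$, such that $m_k[\lambda]=p_{k-1}$ and $m_k[\rho]=p_k$. Its entries are all states, or all transitions with the same label. The chains form an LTSS, where sources, targets and $\leadsto$ are defined entrywise among chains of equal length. The morphisms $\first$ and $\last$, which return $p_0$ and $p_n$, are coverings. For $\first$, lift through $[\lambda]$, apply $[\rho]$, and repeat from left to right. For $\last$, go from right to left.

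\emph{The LTSS $Z$}: Its elements are the triples $(\chi_0,e,\chi_1)$, where $e$ is an element of $T(V)$ and $\chi_i$ is a chain with $\last(\chi_i)=e[P^i]$. Its structure is again defined entrywise. Put
\[ \pi_i(\chi_0,e,\chi_1):=\first(\chi_i)\qquad\text{and}\qquad z:=\bigl((P^0_X),X,(P^1_X)\bigr). \]
Choose $b^{ij}:V\to B$ with $\lambda b^{ij}=P^i$ and $\rho b^{ij}=S^j[P^i]$. Define
\[ \sigma_j(\chi_0,e,\chi_1):=(\chi_0',\,e[S^j],\,\chi_1'), \]
where $\chi_i'=\chi_i$ if $P^i=S^j[P^i]$, and otherwise $\chi_i'$ is $\chi_i$ followed by $e[b^{ij}]$ and $e[S^j][P^i]$. This is a chain, because $e[b^{ij}][\lambda]=e[P^i]$ and $e[b^{ij}][\rho]=e[S^j][P^i]$. Either way $\last(\chi_i')=e[S^j][P^i]$. So $\sigma_j$ is a morphism $Z\to Z$, and $\pi_i\sigma_j=\pi_i$.

\emph{Lifting}: By Lemma~\ref{lem:limit} and symmetry, it remains to show that for each lifting problem $\varphi$ for $\pi_0$, some $\sigma_0^k\varphi$ has a lift.

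The left entries of $\varphi$ form a lifting problem for $\first$. Let $\chi$ be a lift of it. The middle entries of $\varphi$, together with $\last(\chi)$, form a lifting problem $\psi$ for $[P^0]$. We claim that $\varphi$ has a lift if $\psi$ has one. Let $e'$ be a lift of $\psi$. As $[P^1]$ is a morphism, the right entries of $\varphi$, together with $e'[P^1]$, form a lifting problem for $\last$. It has a lift $\chi'$, and $(\chi,e',\chi')$ is a lift of $\varphi$.

In Case (i), apply the claim to $\sigma_0^2\varphi$ instead of $\varphi$. The resulting problem $\psi$ is located at a tree of the form $E[S^0][S^0]$, which is $2$-guarded. So it has a lift by Lemma~\ref{lem:lift}(c).

In Case (ii), $\sigma_0$ leaves the left entries unchanged. So the same $\chi$ can be used for each $\sigma_0^k\varphi$, and the resulting problem for $[P^0]$ is $[S^0]^k\psi$. By Lemma~\ref{lem:lift}(b), it has a lift for some $k$.
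\end{proof}

\begin{theorem}[Unique Solutions]\label{thm:rsp}
Let $S$ be a guarded recursive specification in a lookahead-free language. If $P\ep S[P]$ and $Q\ep S[Q]$, then $P\ep Q$.
\end{theorem}
\begin{proof}
This is Proposition~\ref{pr:main}(i).
\end{proof}

\begin{theorem}[Full Congruence]\label{thm:full}
Implication \eqref{eq:full} holds in each of the following cases.
\begin{enumerate}
\item[(i)] The language is lookahead-free and $S$ is guarded.
\item[(ii)] $\call XS$ and $\call X{S'}$ are $\kappa$-branching for some $\kappa<\min(\dd,\rr)$.
\end{enumerate}
In particular, ep-bisimilarity is a full congruence for every countably branching language.
\end{theorem}
\begin{proof}
Put $S^0_Y:=\rec(S_Y)$, $S^1_Y:=\rec(S'_Y)$, $P^0_Y:=\call YS$ and $P^1_Y:=\call Y{S'}$. As trees, $P^i=S^i[P^i]$. The hypothesis of \eqref{eq:full} gives $S[P^i]\ep S'[P^i]$, so $S^0[P^i]\ep S^1[P^i]$ by Theorem~\ref{thm:lean}. Hence $P^i\ep S^j[P^i]$ for all $i,j$. Case (i) now follows from Proposition~\ref{pr:main}(i), with $S^0$ as both specifications. Case (ii) follows from Proposition~\ref{pr:main}(ii).
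\end{proof}

The proof uses the hypothesis of \eqref{eq:full} only for the substitutions $P^0$ and $P^1$. It therefore also applies to a process algebra that admits guarded recursion only. With Section~\ref{sec:instances} we obtain the following.

\begin{corollary}
Ep-bisimilarity is a full congruence for ABCdE with guarded recursion. It is a full congruence for CCS with arbitrary recursion, and for ABCdE with arbitrary recursion and countably many broadcast names.
\end{corollary}

By \cite[Theorem 14 and Section 4]{GHW21}, laws of ep-bisimilarity may thus be applied inside the recursive definitions of these languages, without changing the liveness properties that hold under justness.

\section{Failure of Unrestricted Full Congruence}

Strong bisimilarity is a full congruence for all tyft/tyxt languages, whatever their branching \cite{vG17}. The corresponding statement for ep-bisimilarity is false, already for a single equation.

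\begin{theorem}\label{thm:counter}
There is a $\dd$-branching language in the De Simone format with successors, with unary operators $F_0$ and $F_1$, such that $F_0(q)\ep F_1(q)$ for all closed terms $q$, and yet
\[ \call X{X=F_0(X)}\not\ep\call X{X=F_1(X)}. \]
\end{theorem}

The two processes will display an infinite row of switches, all off in the first process and all on in the second. Each single switch can be flipped by a symmetry of the successor relation, but no symmetry flips them all. We first construct the symmetries and then the language.

\subsection{Switches That Cannot All Be Flipped}

Let $\Gamma$ be the group generated by $\theta_0,\theta_1,\dots$, subject only to $\theta_n^2=1$. An action of $\Gamma$ on a set is thus given by an arbitrary sequence of involutions. Let $\gamma\mapsto\gamma\below m$ be the homomorphism that deletes all letters $\theta_n$ with $n\geq m$. As $\Gamma$ is countable, there is a set $D$ of $\dd$ functions $\Gamma\to\N$ such that each function $\Gamma\to\N$ is everywhere bounded by one of them.

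We let $\Gamma$ act on the disjoint union $M$ of the following orbits.
\begin{itemize}
\item For $n\in\N$, the \emph{switch} $\{s_{n,0},s_{n,1}\}$. Its points are exchanged by $\theta_n$ and fixed by all other generators.
\item For $m\in\N$, the group $G_m:=\{\gamma\below m\mid\gamma\in\Gamma\}$, with action $\gamma\cdot g:=(\gamma\below m)g$. We call its unit $1_m$.
\item For $d\in D$, the set $\Gamma/H_d$ of left cosets, where $H_d$ is generated by the elements $\gamma^{-1}\theta_n\gamma$ with $\gamma\in\Gamma$ and $n>d(\gamma)$.
\end{itemize}
The set $M$ has $\dd$ points. Each is moved by only finitely many generators; for the cosets this holds because $\theta_n\gamma H_d=\gamma H_d$ when $n>d(\gamma)$.

\begin{lemma}\label{lem:group}
No relation $R\subseteq M\times M$ with domain and range $M$ satisfies both of the following.
\begin{enumerate}
\item[(A)] $s_{n,0}\mathrel Rs_{n,1}$ for all $n$.
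\item[(B)] If $x\mathrel Rx'$ and $y\mathrel Ry'$, then $\gamma x=x'$ and $\gamma y=y'$ for some $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $R$ does. By (B), related points lie in the same orbit. Choose $h_m\in G_m$ with $1_m\mathrel Rh_m$. Applying (B) to $1_m$ and $1_{m'}$ gives $h_m\below m'=h_{m'}$ for $m'\leq m$. Fix a word $W_n$ in the letters $\theta_0,\dots,\theta_n$ that represents $h_{n+1}$. Applying (B) to $1_{n+1}$ and $s_{n,0}$, and using (A), shows that $\theta_n$ occurs an odd number of times in $W_n$.

\emph{An auxiliary action}: We shall choose numbers $n_0<n_1<\cdots$ and bits $\varepsilon_0,\varepsilon_1,\dots$\,. They define an action of $\Gamma$ on $\{0,1\}^\N$. The generator $\theta_{n_k}$ flips bit $k$ of the sequences that start with $\varepsilon_0\cdots\varepsilon_{k-1}$, and fixes all other sequences. The remaining generators act trivially. This induces an action on prefixes of length $k$, which depends only on $n_0,\dots,n_{k-1}$ and $\varepsilon_0,\dots,\varepsilon_{k-2}$.

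Suppose $n_j$ and $\varepsilon_j$ have been chosen for all $j<k$. For $n$ greater than these $n_j$, apply the letters of $W_n$ one by one, from right to left, starting from $0^\omega$. Call $n$ \emph{$k$-good} if the letter $\theta_n$ is applied an odd number of times to a sequence that starts with $\varepsilon_0\cdots\varepsilon_{k-1}$. This depends only on the choices made so far, and every $n$ is $0$-good.

Given infinitely many $k$-good numbers, let $n_k$ be the least one. This determines the action on prefixes of length $k+1$. For a $k$-good $n>n_k$, divide the applications just counted according to the value of bit $k$. Exactly one of the two parts is odd, so exactly one choice of $\varepsilon_k$ makes $n$ a $(k+1)$-good number. Choose $\varepsilon_k$ so that this happens for infinitely many $n$, and continue.

Since $n_k$ is $k$-good, bit $k$ of $h_{n_k+1}0^\omega$ is $1$. Generators $\theta_n$ with $n>n_k$ do not affect the bits $0,\dots,k$. Using these facts for all $j\leq k$, and the coherence of the $h_m$, we obtain
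\begin{equation}\label{eq:bits}
\gamma\cdot1_{n_k+1}=h_{n_k+1}\quad\Longrightarrow\quad\gamma\text{ maps the prefix }0^{k+1}\text{ to }1^{k+1}.
\end{equation}

\emph{The contradiction}: An element of $\Gamma$ changes only finitely many bits, so $0^\omega$ and $1^\omega$ lie in different orbits. One of these orbits avoids $\varepsilon:=\varepsilon_0\varepsilon_1\cdots$. Every sequence other than $\varepsilon$ is moved by only finitely many generators.

Suppose the orbit of $0^\omega$ avoids $\varepsilon$. Then there is a $d\in D$ with $\theta_n\gamma0^\omega=\gamma0^\omega$ whenever $n>d(\gamma)$. So $H_d$ fixes $0^\omega$. As $R$ has domain $M$, we have $H_d\mathrel R\delta H_d$ for some $\delta\in\Gamma$. For each $k$, (B) gives a $\gamma\in\delta H_d$ with $\gamma\cdot1_{n_k+1}=h_{n_k+1}$. By \eqref{eq:bits}, $\delta0^\omega=\gamma0^\omega$ starts with $1^{k+1}$. Hence $\delta0^\omega=1^\omega$, which is impossible.

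Suppose the orbit of $1^\omega$ avoids $\varepsilon$. Then likewise some $H_d$ fixes $1^\omega$. As $R$ has range $M$, we have $\delta H_d\mathrel RH_d$ for some $\delta$. For each $k$, (B) gives a $\gamma$ with $\gamma^{-1}\in\delta H_d$ and $\gamma\cdot1_{n_k+1}=h_{n_k+1}$. By \eqref{eq:bits}, $\delta1^\omega=\gamma^{-1}1^\omega$ starts with $0^{k+1}$. Hence $\delta1^\omega=0^\omega$, which is again impossible.
\end{proof}

\subsection{The Language}

The \emph{level} $\lev(x)$ of $x\in M$ is the least $n\in\N$ such that all $\theta_j$ with $j>n$ fix $x$. In particular $\lev(s_{n,i})=n$. Let $\Gamma_n$ be generated by the $\theta_j$ with $j\geq n$. It fixes each point of level below $n$, and so permutes the points of level at least $n$.

Replace each point $s_{n,i}$ of $M$ by copies $s_{n,i}^m$, for $m\in\N\cup\{\infty\}$, and call the members of the resulting set \emph{vertices}. A vertex $x$ stems from a point $\bar x\in M$ and inherits its level. The group acts on vertices, leaving superscripts unchanged. A pair $(x,y)$ of vertices is \emph{cut} if $x=s^m_{n,i}$ and $\bar y=s_{j,i'}$ with $j>n+m$. This implies $\lev(x)<\lev(y)$. The position of switch $n$ will be recorded by the presence of $s^\infty_{n,0}$ or $s^\infty_{n,1}$. The other copies serve to hide this position in processes with finitely many levels.

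There are two disjoint kinds of labels, both given by orbits:
\[ a_n(x):=(n,\Gamma_n\bar x)\qquad\text{and}\qquad c_n(x,y):=\bigl(n,\Gamma_n(\bar x,\bar y)\bigr), \]
for $n\in\N$ and vertices $x,y$ of level at least $n$. Note that $a_{n+1}(x)$ determines $a_n(x)$, and $c_{n+1}(x,y)$ determines $c_n(x,y)$.

The operators are a constant $\Omega$, the unary operators $F_0$ and $F_1$, and $\rec$ with the rules~\eqref{eq:rec}. For each label $c$ of the second kind there is an axiom $\Omega\goto c\Omega$, called $\omega_c$. The transition rules $r_n(x)$ of $F_i$ are
\[
\frac{}{F_i(z)\goto{a_n(x)}\Omega}\ \ \bigl(\lev(x)=n,\ x\neq s^\infty_{n,1-i}\bigr)
\qquad\quad
\frac{z\goto{a_{n+1}(x)}z'}{F_i(z)\goto{a_n(x)}\Omega}\ \ \bigl(\lev(x)>n\bigr).
\]
On the left there is one rule for each vertex,\footnote{If distinct rules are required to differ syntactically, write them with different variables $z$. Only countably many of them share a label.} and on the right there is one rule for each label $a_{n+1}(x)$.

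For each $n$ and each uncut pair $(x,y)$ such that $r_n(x)$ and $r_n(y)$ are rules of $F_i$, there is a successor rule for $F_i$ with conclusion
\[ r_n(x)\leadsto_{r_n(y)}\omega_{c_n(x,y)}. \]
If $x$ or $y$ has level $n$, it has no further premises. Otherwise it has basic premises $t$ and $v$, and one further premise $t'$, with label $c_{n+1}(x,y)$ and condition $t\leadsto_vt'$. There are no successor rules for $\Omega$. All these rules are in the De Simone format with successors.

A closed tree of this language has a single branch. Its \emph{word} is the finite or infinite sequence $w=w_0w_1\cdots$ of the indices of the operators $F_i$ on this branch, read from the root.

\begin{lemma}\label{lem:shape}
Let $p$ be a closed tree with a non-empty word $w$.
\begin{enumerate}
\item The transitions of $p$ can be listed as $t_n(x)$, for the numbers $n$ and vertices $x$ such that $j:=\lev(x)$ satisfies $n\leq j<n+|w|$ and $x\neq s^\infty_{j,1-w_{j-n}}$. The transition $t_n(x)$ has label $a_n(x)$ and target $\Omega$.
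\item $t_n(x)$ has a successor after $t_{n'}(y)$ iff $n=n'$ and $(x,y)$ is uncut. The only successor is then $\omega_{c_n(x,y)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\rec$ passes on transitions and successors unchanged, so we ignore it. A derivation from $p$ starts with an axiom $r_j(x)$ at the operator $F_{w_k}$, for some $k<|w|$. It continues in the only possible way, with $r_{j-1}(x),\dots,r_{j-k}(x)$, which requires $k\leq j$. Taking $n=j-k$ gives Item 1.

For Item 2, no successor rule applies if $n\neq n'$. For $n=n'$ we use induction on $\min(\lev(x),\lev(y))-n$. Consider the successor rules for the pairs $(x',y')$ with $r_n(x')=r_n(x)$ and $r_n(y')=r_n(y)$.

If $x$ and $y$ have level $n$, then $(x',y')=(x,y)$. If only $x$ has level $n$, then $x'=x$ and $\bar y'\in\Gamma_{n+1}\bar y$. As $\Gamma_{n+1}$ fixes $\bar x$, we get $c_n(x',y')=c_n(x,y)$. Moreover, $(x',y')$ is cut iff $(x,y)$ is. If only $y$ has level $n$, the labels agree for the same reason, and neither pair is cut.

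If both levels exceed $n$, then by induction the condition of the rule can be met iff $(x,y)$ is uncut and $c_{n+1}(x',y')=c_{n+1}(x,y)$. The rule then yields $\omega_{c_n(x,y)}$. In all cases, the rule for $(x,y)$ itself applies if this pair is uncut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
There are at most $\dd$ vertices and labels, so the language is $\dd$-branching.

Let $p$ and $p'$ have non-empty words. Call $R\subseteq\en(p)\times\en(p')$ a \emph{matching} if it satisfies Item 1 of Definition~\ref{df:ep}, and $t\mathrel Rt'$ and $v\mathrel Rv'$ imply that $t$ has the same successors after $v$ as $t'$ has after $v'$. All transitions lead to $\Omega$, whose transitions have distinct labels. So the relation $R'$ in Definition~\ref{df:ep} can, and must, be the identity. Hence $p\ep p'$ iff there is a matching.

\emph{$F_0(q)\ep F_1(q)$ if the word of $q$ is infinite}: Relate $t_n(x)$ to $t_n(\theta_nx)$. The generator $\theta_n$ permutes the vertices of level at least $n$. It exchanges $s^\infty_{n,0}$ and $s^\infty_{n,1}$, and fixes all $s^\infty_{j,i}$ with $j\neq n$. By Lemma~\ref{lem:shape} we thus have a bijection from $\en(F_0(q))$ to $\en(F_1(q))$. It is a matching, because $\theta_n$ preserves $a_n$, $c_n$ and cuts.

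\emph{$F_0(q)\ep F_1(q)$ if the word of $q$ has finite length $m$}: The two lists of transitions differ only in that $F_0(q)$ has $t_n(s^\infty_{n,0})$ where $F_1(q)$ has $t_n(s^\infty_{n,1})$. Both contain $t_n(s^m_{n,0})$ and $t_n(s^m_{n,1})$. Each transition $t_n(y)$ has $\lev(y)\leq n+m$, so $(s^m_{n,i},y)$ is uncut, just like $(s^\infty_{n,i},y)$. Replacing $t_n(s^\infty_{n,i})$ by $t_n(s^m_{n,i})$ therefore changes no label and no successor. Relating the transitions that coincide after these replacements gives a matching.

\emph{The recursive processes differ}: Their words are $0^\omega$ and $1^\omega$. Suppose $R$ is a matching between them, and let
\[ \bar R:=\{(\bar x,\bar x')\mid t_0(x)\mathrel Rt_0(x')\}. \]
This relation has domain and range $M$, because $R$ respects the index $n$ in the labels. Let $t_0(x)\mathrel Rt_0(x')$ and $t_0(y)\mathrel Rt_0(y')$. One of $(x,y)$ and $(y,x)$ is uncut, say the first. Then $c_0(x,y)=c_0(x',y')$, which gives Property (B) of Lemma~\ref{lem:group}.

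By its label, a partner of $t_0(s^\infty_{n,0})$ has the form $t_0(s^m_{n,i})$. The former has a successor after every $t_0(y)$, and hence so has the latter. This forces $m=\infty$. As the word of the second process is $1^\omega$, we get $i=1$. So $\bar R$ also has Property (A), contradicting Lemma~\ref{lem:group}.
\end{proof}

\begin{corollary}\label{cor:independent}
Let $\kappa^*$ be the least cardinal $\kappa$ such that full congruence fails for some $\kappa$-branching language. Then
\[ \aleph_1\leq\min(\dd,\rr)\leq\kappa^*\leq\dd\leq2^{\aleph_0}. \]
If ZFC is consistent, it neither proves nor refutes that ep-bisimilarity is a full congruence for all $\aleph_1$-branching languages. Both statements also hold when only De Simone languages with successors are considered.
\end{corollary}
\begin{proof}
The bounds on $\kappa^*$ are Theorems~\ref{thm:full} and~\ref{thm:counter}. The continuum hypothesis gives $\kappa^*=\aleph_1$. Martin's axiom gives $\dd=\rr=2^{\aleph_0}$, and is consistent with $2^{\aleph_0}>\aleph_1$ \cite{Bl10}.
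\end{proof}

\section{Related Work}

The closest results are the congruence theorem of \cite{GHW21} and the lean congruence theorem of \cite{GHW23}. Both are instances of Theorem~\ref{thm:lean}. The distinction between lean and full congruence is due to van Glabbeek \cite{vG17}. In \cite{vG25} he proves uniqueness of solutions of guarded equations for strong bisimilarity, in a format that allows negative premises, and derives full congruence for guarded recursion from it. Theorems~\ref{thm:rsp} and~\ref{thm:full}(i) follow that plan, and use Vaandrager's notion of a guard \cite{Va93}.

Proposition~\ref{pr:span} is in the style of the open maps of Joyal, Nielsen and Winskel \cite{JNW96}. Deducing congruence from the fact that term formation preserves such maps is the method used by Hirschowitz \cite{Hi19} for strong bisimilarity.

Lemma~\ref{lem:limit} is a back-and-forth argument, and its use of intervals is standard in the study of $\dd$ and of splitting \cite{Bl10,KW96}. Theorem~\ref{thm:counter} is akin to the existence of non-isomorphic structures that become isomorphic when a Cohen real is added \cite{LS96,Sh25}. The additional requirement here is that the two structures be the canonical fixed points of operators that agree on all arguments.

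\section{Conclusion and Future Work}

We have shown that ep-bisimilarity supports equational reasoning inside recursive definitions in two situations: when the processes involved are countably branching, and when the recursion is guarded and the rules are lookahead-free. We have also shown that the lean congruence theorem for De Simone languages cannot be strengthened to full congruence without some such hypothesis.

Corollary~\ref{cor:independent} identifies the least branching at which full congruence fails as $\dd$, provided that $\dd\leq\rr$. We have not determined it in models of set theory where $\rr<\dd$. The operators of our counterexample are made for the purpose, so it is also left open whether full congruence holds for unguarded recursion in ABCdE with an arbitrary set of broadcast names, or in CCS with arbitrary infinite sums. Finally, our format has no negative premises. Adding them would bring priority operators within reach.

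\appendix
\section{Lifting Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Each part concerns a morphism $[h]:T(A)\to L$. We first treat the pairs $(E,u)$, by induction on the derivation $u$. We then treat the triples $(t,v,u)$, by induction on the derivation of $t[h]\leadsto_{v[h]}u$. The three parts share the following step.

\emph{Reduction to subproblems}: Suppose the problem is located at a tree $f(\vec E)$.

For a pair, $u$ is obtained from an instance of a transition rule for $f$ that assigns $E_i[h]$ to $x_i$. We start an assignment in $T(A)$ by $x_i\mapsto E_i$.

For a triple, $t$ and $v$ are obtained from transition rules $r$ and $s$ for $f$, and so are $t[h]$ and $v[h]$. Hence $t[h]\leadsto_{v[h]}u$ is the conclusion of an instance of a successor rule for these $r$ and $s$. The transitions $t$ and $v$ determine an assignment in $T(A)$ to the $x_i$, the basic premises and their targets. Its image under $[h]$ agrees with that instance.

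In both cases we extend the assignment along the finitely many remaining premises, in their order, so that its image keeps agreeing with the instance in $L$. Let $u'$ be the transition that the instance assigns to the next premise. If this premise has no condition, its source already evaluates to a tree $E'$, and we need a lift of $(E',u')$. If it has a condition $e\leadsto_{e'}z$, then $e$ and $e'$ already evaluate to transitions $t_1$ and $v_1$ with a common source, and we need a lift of $(t_1,v_1,u')$. We assign the lift to the premise, and its target to the new variable.

These \emph{subproblems} all come earlier in the induction. If each has a lift, we obtain an instance of the rule in $T(A)$ whose conditions hold. Its conclusion provides a lift of the original problem.

\emph{Part (a)}: A problem located at a state of $B$ is a lifting problem for $h$, since the only transitions of such a state in $T(B)$ are those of $B$. So it has a lift. Every other problem reduces to subproblems, which have lifts by induction.

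\emph{Part (b)}: After one application of $[S]$, the problem is not located at a variable, so the reduction applies. By induction, the next subproblem has a lift after finitely many further applications of $[S]$. Apply these also to the original problem and to the assignment built so far. As $[S]$ is a morphism, the conditions already met remain true. As $S[P]=P$, the images in $L$ do not change. There are finitely many premises, so finitely many applications of $[S]$ suffice in total.

\emph{Part (c)}: If $f(\vec E)$ is $(n+1)$-guarded, then each $E_i$ is $n$-guarded, and $E_i$ is $(n+1)$-guarded unless position $i$ is a guard.

We first show that a transition of $T(V)$ with a $2$-guarded source $f(\vec E)$ has a $1$-guarded target, by induction on its derivation. The premises of the last rule start from $2$-guarded trees $E_i$, so their targets are $1$-guarded. The target of the transition is obtained by substituting these targets and the trees $E_i$ for all variables of a tree. Hence it is $1$-guarded.

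A pair located at a $1$-guarded tree has a lift. Indeed, this tree is not a variable, and all subproblems are pairs located at $1$-guarded trees $E_i$.

Finally, consider a triple located at a $2$-guarded tree. A subproblem that is a pair is located at some $E_i$ or at the target of a basic premise. Both are $1$-guarded, so it has a lift. A subproblem that is a triple is located at the source of a basic premise. This is a $2$-guarded tree $E_i$, so the subproblem has a lift by induction.
\end{proof}

\end{document}
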